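# FASTER and PATROL: Multiagent Learning Algorithms that Converge in Self-Play at the Optimal Rates in Unknown General-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A multiagent learning algorithm should converge quickly, and it should not need to be told the game. In unknown two-player zero-sum games with observed actions, the strategies played in round $t$ can be kept within about $t^{-1/2}$ of equilibrium, and this is optimal. In this paper we determine the optimal exponents for *general-sum* games with any number of players. Our algorithms cover all finite repeated games and all irreducible discounted stochastic games. Each player observes only the states, the actions, and its own noisy payoffs. FASTER (*Follow A Safe Trail, Else Restart*) converges almost surely to a single Nash equilibrium in self-play, and to a best response against eventually stationary opponents, with error $O(t^{-1/2}\log t)$. The time from which this bound holds depends on the game. PATROL (*Play All The Remaining Options, Lightly perturbed*) has error $\tilde O(t^{-1/3})$ with high probability from the first round on, with a constant polynomial in the size of the game. Finally, we prove that no algorithm has such a uniform guarantee with an exponent above $1/3$, even in $4\times4$ games and even with free communication and unlimited computation. Staying near equilibrium while learning is therefore statistically harder in general-sum games than in zero-sum games.

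## 1. Introduction

An agent that learns in the presence of other agents has to act while it learns, so it is judged by the strategies it actually plays. Bowling and Veloso (2002) asked for algorithms with two properties:

• Against stationary opponents, the strategy played converges to a best response.

• In self-play, the strategies played converge to a Nash equilibrium.

The AWESOME algorithm of Conitzer and Sandholm (2003) has both properties in every finite repeated game. However, it is given the game, it starts from a precomputed equilibrium, and it has no convergence rate. Its authors asked how fast such an algorithm can be, and whether learning the game can be built into it. They also left stochastic games aside.

Later work has settled parts of these questions. Uncoupled procedures reach equilibrium by random or exhaustive search, some of them with less information than we allow, but without optimal rates (Foster & Young, 2006; Hart & Mas-Colell, 2006; Germano & Lugosi, 2007). A central learner can *output* an $\epsilon$-equilibrium of an unknown general-sum game after $\tilde O(\epsilon^{-2})$ samples, but its play in the meantime may be far from equilibrium (Liu et al., 2021).

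For the strategies actually played, the closest results concern two-player zero-sum games. With observed actions, Hait et al. (2026) keep every round within $\tilde O(t^{-1/2})$ of equilibrium with high probability, and Zhang (2026) also obtains the optimal dependence on the number of actions. Fiegel et al. (2025) prove slower rates to be unavoidable when actions are hidden. For general-sum games, the obvious approach is to mix uniform exploration into an equilibrium of the estimated game. With $n$ players this gives only $t^{-1/(n+2)}$.

In this paper we find the optimal exponents for general-sum games with observed actions. They do not depend on the number of players, but they do depend on when the guarantee must begin to hold.

• *If it may begin at a time that depends on the game, the exponent is $1/2$.* FASTER attains it in every game, with no genericity assumption, and has both of the properties above (Theorem 1).

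• *If it must begin at a time known in advance, the exponent is $1/3$.* PATROL attains it (Theorem 2), and no algorithm does better (Theorem 3).

To our knowledge, all three theorems are new already for two-player repeated games. The lower bound is the most unexpected. It uses neither hidden actions nor complexity assumptions. It shows that players who must stay near equilibrium can be trapped. At first they cannot verify that the route to the only equilibrium is safe, and by the time they can, it is no longer safe enough.

We borrow several ideas. Epochs, restarts, and staying synchronized by applying public tests to one's own play come from AWESOME. Passing payoff information through actions is familiar from the communication complexity of learning (Conitzer & Sandholm, 2004; Hart & Mansour, 2010). Logarithmic barriers in games go back to Harsanyi (1973), and Dang et al. (2022) use them to compute equilibria of stochastic games. Hait et al. (2026) showed that a barrier equilibrium supplies the samples needed to estimate nearby ones. Fractional power expansions were brought to stochastic games by Bewley and Kohlberg (1976). Elimination is the standard route to every-round guarantees for one agent (Liu et al., 2024). The conflict between converging and exploring also drives the lower bound of Fiegel et al. (2025), through a different mechanism.

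Section 2 sets up the model. Section 3 describes FASTER, and Section 4 analyzes it. Section 5 treats PATROL, and Section 6 proves the lower bound. Sections 7 and 8 give conclusions and open questions.

## 2. Model and definitions

### 2.1. The game

**Definition 1 (Stochastic game)** *A* stochastic game *has a finite set of states $S$, players $1,\dots,n$, finite action sets $A_i$ of sizes $m_i\ge2$, and a discount factor $\lambda\in[0,1)$. For each state $s$ and action profile $a$, there is a joint distribution of a payoff vector in $[0,1]^n$ and a next state. We write $u_i(s,a)$ for the mean payoffs and $P(\cdot|s,a)$ for the transition probabilities.*

Let $M=\prod_i m_i$, $m=\max_i m_i$, and $H=1/(1-\lambda)$. We assume throughout that the game is *irreducible*. That is, there is an integer $\theta$ such that, after any history and whatever the players do, any given state occurs within the next $\theta$ rounds with probability at least $1/2$. A *repeated game* is the case $|S|=1$, $\lambda=0$, in which $H=\theta=1$.

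A (stationary) strategy $x_i$ assigns a distribution $x_i(\cdot|s)$ over $A_i$ to every state. For a profile $x$, we write $x(a|s)=\prod_i x_i(a_i|s)$. The expected discounted payoff of player $i$ from state $s$ is $V_i^x(s)\in[0,H]$.

**Definition 2 (Gap)** *The* gap *of a profile is*

$$\operatorname{gap}(x)=\max_{i,\,s,\,y_i}\left[V_i^{(y_i,x_{-i})}(s)-V_i^x(s)\right].$$

*A profile with gap $0$ is a* Nash equilibrium.

### 2.2. The learning problem

The players know $S$, the action sets, and $\lambda$. They do not know $u$, $P$, or $\theta$. Each player observes the states, all actions, and its own realized payoffs. They have no other channel and no shared randomness. In round $t$, player $i$ chooses a strategy $x_i^t$ based on its observations and independently draws an action from it.

We handle self-play and stationary opponents together. A nonempty set $I$ of *learners* runs the algorithm, and they are not told $I$. If the remaining players use fixed strategies, averaging over their actions gives an *induced game* among the learners. From now on, profiles and gaps refer to this game. When $I$ contains everyone, we are in self-play. When $I$ has one member, the gap is that player's loss relative to a best response.

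**Definition 3 (Rates)** *An algorithm has* eventual rate $\epsilon(t)$ *if, in every game, $\operatorname{gap}(x^t)=O(\epsilon(t))$ almost surely. It has* uniform rate $\epsilon(t)$ *with failure probability $\delta$ on a class of games if, in every game of the class, with probability at least $1-\delta$ we have $\operatorname{gap}(x^t)\le\epsilon(t)$ for all $t$.*

### 2.3. Perturbing strategies and games

The *advantage* of action $b$ for player $i$ in state $s$ is

$$D_i^x(s,b)=\sum_{a:\,a_i=b}x_{-i}(a_{-i}|s)\Big[u_i(s,a)+\lambda\sum_{s'}P(s'|s,a)V_i^x(s')\Big]-V_i^x(s).$$

For a second game $\hat G$ with the same states, actions and discount factor, put

$$\Delta_i(s,a)=|\hat u_i(s,a)-u_i(s,a)|+\|\hat P(\cdot|s,a)-P(\cdot|s,a)\|_1,\qquad E_i(x)=\max_s\sum_a x(a|s)\Delta_i(s,a).$$

**Lemma 1** *(a) If all advantages at $x$ are at most $\epsilon$, then $\operatorname{gap}(x)\le H\epsilon$.*

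*(b) If one player changes its strategy by at most $\epsilon$ in total variation at each state, the gap changes by at most $2H^2\epsilon$.*

*(c) We have $|\hat V_i^x(s)-V_i^x(s)|\le H^2E_i(x)$ and $x_i(b|s)\,|\hat D_i^x(s,b)-D_i^x(s,b)|\le2H^2E_i(x)$.*

**Proof**: Let $u_i^x$ and $P^x$ be the payoffs and transitions averaged under $x$. If a vector $W$ satisfies $u_i^x+\lambda P^xW\le W+\epsilon$, then iterating gives $V_i^x\le W+H\epsilon$. The corresponding lower bound also holds.

For (a), apply this to $(y_i,x_{-i})$ with $W=V_i^x$. For (b), the bracketed terms in the definition of $D$ lie in $[0,H]$, so every value changes by at most $H^2\epsilon$. For (c), $W=\hat V_i^x$ satisfies the Bellman equation of the true game up to $HE_i(x)$, which gives the first bound. The quantity $x_i(b|s)(D_i^x(s,b)+V_i^x(s))$ then changes by at most $HE_i(x)+\lambda H^2E_i(x)=H^2E_i(x)$, which gives the second. ∎

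## 3. The FASTER algorithm

### 3.1. The high-level idea

A player has to try its inferior actions to confirm that they are inferior, but trying them disturbs the equilibrium. A *barrier equilibrium* at scale $\gamma$ balances the two concerns by giving an action that loses $\Delta$ a probability of about $\gamma/\Delta$. Its defining equations can be checked by playing it for about $\gamma^{-2}$ rounds.

In a zero-sum game, the barrier equilibrium is unique. In a general-sum game there may be many, and the one being followed may disappear as $\gamma$ falls. However, some curve of them always survives to $\gamma=0$, and along it every probability behaves like a rational power of $\gamma$. FASTER guesses these powers and follows the guess for as long as the data allow. When the guess fails, it restarts with another.

### 3.2. Barrier equilibria

Let $\mathcal X$ be the set of profiles. Its coordinates are indexed by triples $c=(i,s,b)$, and $\|\cdot\|$ is the maximum norm. Define

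$$R_\gamma(x)_{i,s,b}=x_i(b|s)\,D_i^x(s,b)+\gamma\big(1-m_i\,x_i(b|s)\big).$$

A barrier equilibrium is a zero of $R_\gamma$.

**Lemma 2** *(a) If $\|R_\gamma(x)\|<\gamma$, then all coordinates of $x$ are positive and $\operatorname{gap}(x)\le Hm\gamma$.*

*(b) There are zeros $\xi(\gamma)$ of $R_\gamma$ for $0<\gamma<1$, rationals $q^*_c\ge0$, a profile $z^*$, and a number $\kappa>0$ with the following properties. As $\gamma\to0$, each ratio $\xi_c(\gamma)/\gamma^{q^*_c}$ has a finite positive limit, and $\|\xi(\gamma)-z^*\|=O(\gamma^\kappa)$.*

**Proof**: For (a), the hypothesis gives $x_i(b|s)(D_i^x(s,b)-m_i\gamma)<0$. So the coordinate is positive and the advantage is below $m\gamma$. Now apply Lemma 1(a).

For (b), the entries of $R_\gamma(x)$ sum to zero over $b$, and advantages are at least $-H$. Hence $x\mapsto x+R_\gamma(x)/(H+m\gamma)$ maps $\mathcal X$ continuously into itself. By Brouwer's theorem, $R_\gamma$ has a zero.

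Values are rational functions of $x$, so the set $\{(\gamma,x):R_\gamma(x)=0\}$ is semi-algebraic. We use two standard facts (Bochnak et al., 1998; van den Dries, 1998). First, a set-valued map with a semi-algebraic graph and nonempty values has a semi-algebraic selection. Second, a semi-algebraic function on $(0,1)$ either vanishes near $0$ or is asymptotic there to $c\gamma^q$, with $c\ne0$ and $q$ rational.

Let $\xi$ be a selection of zeros. Its coordinates are positive and bounded, so the second fact gives the exponents $q_c^*$ and a limit $z^*$. Applying that fact to each $\xi_c-z_c^*$ gives $\kappa$. ∎

### 3.3. Sampling and signaling without leaving equilibrium

An *$(s,L)$-block* is a stretch of play with fixed strategies that ends once $L$ rounds have been played in state $s$. Only these $L$ rounds are recorded. By the Markov property, their outcomes are independent and identically distributed, given the history before the block.

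Players send bits one at a time, while the learners play a commonly known base profile $x$. A bit *at scale $\gamma$ and length $\ell$* occupies two $(s_0,\ell)$-blocks, where $s_0$ is a fixed state. In the first block, the sender plays its first action with probability $\gamma$ and follows $x_i$ otherwise. To send $0$, it repeats this in the second block. To send $1$, it uses its second action in place of its first.

The bit is *read* as $1$ if the frequency of the sender's first action drops by more than $\gamma/2$ between the blocks. Everyone, including the sender, acts on the bit as it was read. The learners therefore agree even after an error.

**Lemma 3** *(a) An $(s,L)$-block lasts more than $4\theta L$ rounds with probability at most $e^{-L/2}$.*

*(b) A bit is misread with probability at most $4e^{-\ell\gamma^2/8}$. The same bound holds for the probability that a player with a fixed strategy is read as sending $1$.*

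**Proof**: For (a), each of $4L$ consecutive groups of $\theta$ rounds contains a visit to $s$ with conditional probability at least $1/2$. Apply the Azuma–Hoeffding inequality. For (b), the expected drop is $\gamma$ or $0$. An error requires one of the two frequencies to be at least $\gamma/4$ from its mean. Apply Hoeffding's inequality. ∎

In a *roll call*, every player in turn has the chance to send one bit, and each learner sends $1$.

### 3.4. The algorithm skeleton

Epoch $k$ has scale $\gamma_k=2^{-k}$ and slack $w_k=\lceil\log_2(k+1)\rceil$. Its bits are sent at scale $\gamma_k$ and length $k4^k$.

The variable $J$ is the current list of learners, and $\mathcal X_J$ is the set of their profiles. Learners outside $J$ use the uniform strategy as their base strategy. The variable $q$ is the current guess of the exponents. Guesses are taken from a fixed list in which every vector of nonnegative rationals, indexed by the triples $c$, appears infinitely often. A guess defines the boxes

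$$B_q(k)=\{x\in\mathcal X_J:\ \gamma_k^{q_c}/w_k\le x_c\le w_k\gamma_k^{q_c}\text{ for all }c\}.$$

The set $Z$ holds the profiles that are still candidates for the limit of play. Order the closed dyadic cubes of side $2^{-k}$ depth-first. Then $\mathrm{First}_k(Z)$ is a point of $Z$ in the first cube that meets $Z$. Whenever a point is chosen from a compact set, we take the lexicographically least one. Averages over no observations default to payoff $0$ and uniform transitions.

FASTER()

1. $x:=$ the uniform profile; $J:=\emptyset$
2. **for** $k=1,2,\dots$ {
3. &emsp;hold a roll call; $J':=$ the players read as $1$; **if** $J'=\emptyset$, go to the next epoch
4. &emsp;**for each** state $s$, play $x$ in an $(s,k^24^k)$-block
5. &emsp;each $i\in J'$ sends, to $2k$ binary digits, its average payoff $\hat u_i(s,a)$ in line 4, for every $s$ and every action profile $a$ of $J'$
6. &emsp;form a game $\hat G$ from these reports and the empirical transitions in line 4
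7. &emsp;**if** $J'=J$ {
8. &emsp;&emsp;$C:=\{y\in B_q(k+1):\|\hat R_{\gamma_{k+1}}(y)\|\le\gamma_{k+1}/2\}$
9. &emsp;&emsp;$Z:=\{z\in Z:\|y-z\|\le1/k\text{ for some }y\in C\}$ }
10. &emsp;**if** $J'\ne J$ or $Z=\emptyset$ { // restart
11. &emsp;&emsp;$J:=J'$; $q:=$ the next guess; $Z:=\mathcal X_J$
12. &emsp;&emsp;$x:=$ a point of $B_q(k+1)$, or the uniform profile if there is none }
13. &emsp;**else** $x:=$ a point of $C$ within $1/k$ of $\mathrm{First}_k(Z)$ }

All of these variables are functions of the observed states and actions, so the learners always agree on them.[1]

[1] The sets in both of our algorithms are semi-algebraic, so each step is a finite computation when $\lambda$ is rational. We do not claim polynomial running time. Finding an equilibrium to inverse polynomial accuracy is PPAD-hard even in a known two-player game (Chen et al., 2009).

## 4. FASTER converges at the optimal eventual rate

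**Theorem 1** *Suppose that the players in $I$ use FASTER, and that all other players use fixed strategies from some round on. With probability 1, the learners' strategies converge to a Nash equilibrium of the induced game, and*

$$\limsup_{t\to\infty}\frac{\sqrt t}{\log t}\operatorname{gap}(x^t)\le c\,(Hm+H^2)\sqrt{\theta n|S|M},$$

*where $c$ is an absolute constant.*

**Proof**: It suffices to treat the case in which the other players are stationary from the start of some fixed epoch, after an arbitrary history. The general case follows by freezing their strategies at each epoch in turn and taking a countable union.

Write $x^k$ for the base profile of epoch $k$. We first show that the estimates are eventually accurate on the whole box. We then show that restarts stop, and deduce convergence and the rate.

*Accuracy.* Epoch $k$ has $O(k)$ bits and blocks. By Lemma 3 and the Borel–Cantelli lemma, from some epoch on we have $J'=J=I$, every bit is read correctly, and every $(s,L)$-block lasts at most $4\theta L$ rounds.

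Fix $s$ and an action profile $a$ of the learners. Let $\pi=x^k(a|s)$, and let $\hat\pi$ be the frequency of $a$ in the block for $s$. Put $\eta_k=\gamma_k/\sqrt k$. Before rounding, the numbers $\hat\pi$, $\hat\pi\hat u_i(s,a)$ and $\hat\pi\hat P(s'|s,a)$ are averages of $k^24^k$ independent variables in $[0,1]$. Their means are $\pi$, $\pi u_i(s,a)$ and $\pi P(s'|s,a)$. Each is within $\eta_k$ of its mean except with probability $2e^{-2k}$, so from some epoch on all of them are.

Now use the identity $\pi(\hat u-u)=(\pi-\hat\pi)\hat u+(\hat\pi\hat u-\pi u)$, and the same identity for $P$. The rounding error is at most $4^{-k}\le\eta_k$. We obtain

$$x^k(a|s)\,\Delta_i(s,a)\le(2|S|+3)\eta_k.$$

Suppose that $x^k\in B_q(k)$ and $y\in B_q(k+1)$. Since $q_c\ge0$, we have $y_c\le w_{k+1}^2x^k_c$ for all $c$. Thus $E_i(y)\le w_{k+1}^{2n}M(2|S|+3)\eta_k=o(\gamma_k)$, uniformly in $q$. By Lemma 1(c), for all large $k$,

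$$x^k\in B_q(k)\quad\Longrightarrow\quad\|\hat R_{\gamma_{k+1}}(y)-R_{\gamma_{k+1}}(y)\|\le\gamma_{k+1}/4\ \text{ for all }y\in B_q(k+1).\tag{1}$$

*Restarts stop.* Take $\xi$, $q^*$ and $z^*$ from Lemma 2 for the induced game. For all large $k$, we have $\xi(\gamma_k)\in B_{q^*}(k)$ and $\|\xi(\gamma_{k+1})-z^*\|\le1/k$.

If there were infinitely many restarts, a guess agreeing with $q^*$ on the learners' coordinates would be adopted at arbitrarily late epochs. At such a restart, line 12 picks a point of the box, and $Z$ contains $z^*$. In the next epoch $k$, (1) gives $\xi(\gamma_{k+1})\in C$. So $z^*$ stays in $Z$, and line 13 again picks a point of the box. By induction there is no further restart, which is a contradiction.

*Convergence.* After the last restart, line 13 is executed in every epoch, whether or not the final guess is $q^*$. So $x^k\in B_q(k)$ for all large $k$, and (1) gives $\|R_{\gamma_{k+1}}(x^{k+1})\|\le3\gamma_{k+1}/4$. By Lemma 2(a), $\operatorname{gap}(x^k)\le Hm\gamma_k$ for all large $k$.

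Fix $j$. For $k\ge j$, the point $\mathrm{First}_k(Z)$ lies in the first cube of side $2^{-j}$ that meets $Z$. Since $Z$ only shrinks, this cube can only move forward in a finite order, so it is eventually constant. Hence the points $\mathrm{First}_k(Z)$ converge, and so do the $x^k$. The limit has gap $0$ by continuity. Signals change one strategy by at most $\gamma_k$, so the profiles actually played have the same limit.

*Rate.* By Lemma 1(b), every round of a late epoch $k$ has gap at most $(Hm+2H^2)\gamma_k$. Such an epoch has at most $3n|S|Mk$ bits, so it lasts at most $28\theta n|S|Mk^24^k$ rounds. A round $t$ in that epoch therefore satisfies

$$4^{k-1}\le t\le c'\theta n|S|Mk^24^k$$

for an absolute constant $c'$. The first inequality gives $k=O(\log t)$. The second gives $\gamma_k\le k\sqrt{c'\theta n|S|M/t}$. ∎

The exponent $1/2$ cannot be improved, for the usual statistical reason. Consider the $2\times2$ constant-sum game in which the row player receives a Bernoulli($\phi$) payoff at $(1,1)$, receives $1/2$ at $(2,2)$, and receives $0$ otherwise. Let $\phi\in[1/3,2/3]$. If the column player gives its first action probability $y_1$, the gap is at least $|y_1-1/(2\phi+1)|/6$.

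An eventual rate $o(t^{-1/2})$ would thus estimate every such $\phi$ to within $o(t^{-1/2})$ from $t$ coin tosses. But the number of heads is a sufficient statistic, and each of its $t+1$ values has probability $O(t^{-1/2})$. So, for uniformly random $\phi$, any estimate is within $\eta/\sqrt t$ with probability only $O(\eta)$.

## 5. PATROL stays near equilibrium in every round

FASTER may restart very late, and it may then play far from equilibrium for an epoch. PATROL avoids this by never losing sight of any equilibrium. It keeps the set $C$ of all profiles that have not been ruled out, and explores around all of them. Few blocks are needed, because for each payoff entry it suffices to visit the candidate that depends on that entry most.

Given $\delta\in(0,1)$, put

$$\Lambda_k=\big\lceil\ln\big(74n|S|^2M(k+1)^3/\delta\big)\big\rceil,\qquad L_k=2^{11}(|S|+1)^2M\Lambda_k8^k.$$

Bits in epoch $k$ are sent at scale $\gamma_k=2^{-k}$ and length $8\Lambda_k4^k$. Their base profile is a point of $C$. The initial roll call counts as part of epoch $0$ and uses the uniform profile.

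PATROL($\delta$)

1. hold a roll call; $J:=$ the players read as $1$; $C:=\mathcal X_J$
2. **for** $k=0,1,\dots$ {
3. &emsp;**for each** $i\in J$, state $s$, and action profile $a$ of $J$ {
4. &emsp;&emsp;choose $x\in C$ to maximize $x_{-i}(a_{-i}|s)$
5. &emsp;&emsp;play $x$ in an $(s,L_k)$-block, except that $i$ switches to $a_i$ with probability $\gamma_k$
6. &emsp;&emsp;compute the averages $\hat u_i(s,a)$ and $\hat P_i(\cdot|s,a)$ over the recorded rounds in which $a$ was played
7. &emsp;&emsp;player $i$ sends $\hat u_i(s,a)$ to $k+4$ binary digits }
8. &emsp;$C:=\{x\in C:\widehat{\operatorname{gap}}(x)\le H^2\gamma_k/4\}$, unless this set is empty }

In line 8, the estimated gap computes the values of player $i$ from $\hat u_i$ and $\hat P_i$. A learner left out of $J$ plays uniformly.

**Theorem 2** *Suppose that the players in $I$ use PATROL($\delta$), and that all other players use fixed strategies. With probability at least $1-\delta$, for all $t\ge1$,*

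$$\operatorname{gap}(x^t)\le c\,H^2\left(\frac{\theta\,n\,|S|^3M^2\,\ln\big(|S|M\ln(3t)/\delta\big)}{t}\right)^{1/3},$$

*where $c$ is an absolute constant.*

**Proof**: We drop the index $k$ from $\gamma$, $\Lambda$ and $L$. Consider a block in line 5, and let $\pi$ be the probability of $a$ in each recorded round. We claim that each of the $|S|+1$ averages in line 6 satisfies

$$\pi\cdot(\text{its error})^2\le8\Lambda/L,\tag{2}$$

except with probability $3e^{-\Lambda}$. This is trivial if $\pi L\le8\Lambda$. Otherwise, by the Chernoff bound, $a$ occurs at least $\pi L/2$ times except with probability $e^{-\Lambda}$. Conditionally on the learners' actions, Hoeffding's inequality then bounds the squared error by $\Lambda/(\pi L)$, except with probability $2e^{-\Lambda}$.

Say that an epoch *fails* if (2) is violated, a bit is misread, or a block exceeds the length in Lemma 3(a). There are at most $n|S|M$ triples in line 3, and at most $k+5$ bits per triple, counting the roll call. So epoch $k$ is the first to fail with probability at most

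$$n|S|M\big[3(|S|+1)+1+6(k+5)\big]e^{-\Lambda}\le\frac{\delta}{2(k+1)^2}.$$

These bounds sum to less than $\delta$. Assume that no epoch fails. In particular, $J=I$.

We show by induction that, at the start of epoch $k$, the set $C$ contains every equilibrium and has gap at most $H^2\gamma_k$ throughout. Equilibria exist, since $z^*$ in Lemma 2 is one. The case $k=0$ is immediate.

Let $x\in C$. By line 4, the block for $(i,s,a)$ has $\pi\ge\gamma\,x_{-i}(a_{-i}|s)$. Combine this with (2), the rounding error $\gamma/16$, and the inequality $\sum_{a_{-i}}\sqrt{x_{-i}(a_{-i}|s)}\le\sqrt M$. For every strategy $y_i$, we get

$$E_i(y_i,x_{-i})\le\frac\gamma{16}+(|S|+1)\sqrt{\frac{8\Lambda M}{L\gamma}}=\frac\gamma8.$$

By Lemma 1(c), the estimated gap is within $H^2\gamma/4$ of the true gap on all of $C$. So line 8 keeps every equilibrium, and it keeps only profiles with gap at most $H^2\gamma/2$. This completes the induction.

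Every profile played in epoch $k$ differs from a point of $C$ by a change of at most $\gamma_k$ in one strategy, apart from the roll call, when the gap is at most $H$. By Lemma 1(b), its gap is at most $3H^2\gamma_k$. The epoch lasts at least $8^k$ rounds and at most $O(\theta n|S|^3M^2\Lambda_k8^k)$ rounds. So a round $t$ in epoch $k$ has $k\le1+\log_8t$ and $\gamma_k^3=O(\theta n|S|^3M^2\Lambda_k/t)$. Substituting for $\Lambda_k$ and using $n\le\log_2M$ gives the theorem. ∎

## 6. No algorithm has a uniform exponent above 1/3

In this section we give the players every advantage. A single controller, which may randomize, observes both players' actions and payoffs and chooses both mixed strategies. The two actions are then drawn independently.

**Theorem 3** *For every $\beta>1/3$ there is a $\delta_0>0$ with the following property. For every constant $C>0$ and every algorithm, there is a $4\times4$ repeated game with Bernoulli payoffs in which, with probability at least $\delta_0$, the gap exceeds $Ct^{-\beta}$ in some round $t$. For $\beta=1/2$, any $\delta_0<1/6$ will do.*

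The number $\delta_0$ does not depend on $C$. So neither a larger constant nor a fixed initial period of free exploration helps. Logarithmic factors do not help either, since we may lower $\beta$ slightly.

### 6.1. The games

Let $0<\rho\le f\le1/100$ and $0<g\le1/100$. The game $G$ is given by the following table. An entry $v$ stands for an independent Bernoulli payoff with mean $1/2+v/8$, and all entries that we use lie in $[-2,2]$.

| | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| **1** | $0,\ 0$ | $0,\ -1$ | $0,\ -1$ | $0,\ -1$ |
| **2** | $g,\ 0$ | $g,\ \rho$ | $g,\ -1$ | $g,\ -1$ |
| **3** | $2g-1,\ 0$ | $2g,\ f$ | $2g+1,\ 2f-1$ | $2g-1,\ 2f+1$ |
| **4** | $2g-1,\ 0$ | $2g,\ f$ | $2g-1,\ 2f+1$ | $2g+1,\ 2f-1$ |

We also need two variants, for $d>0$.

• In $G'_d$, the row player's entries in row 1, columns 2–4, are raised by $d$.

• In $G''_d$, the row player's entries in row 3, columns 3–4, are raised by $d$.

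The equilibrium of $G$ lies in the matching-pennies block at the lower right. A staircase of approximate equilibria leads there from the upper left. At first the players cannot take it, because the game might be $G'_d$. Testing this is slow, since playing row 1 drives the column player back to column 1. By the time the test is complete, the middle of the staircase is too far from equilibrium to be played. The players cannot jump to the end either, because the game might be $G''_d$, which requires a different mixture there. Finally the upper left itself becomes too far from equilibrium.

To make this precise, call a profile $(x,y)$ *$e$-safe* for a game if neither player can gain more than $e/2$ in the units of the table. Write $x_F=x_3+x_4$ and $y_F=y_3+y_4$.

**Lemma 4** *Let $e>0$, and let $(x,y)$ be $e$-safe for $G$.*

*(a) We have $x_1(1-y_1)\le e+2f$.*

*(b) If $e\le1/100$, $d\ge20(e+g)$, and $(x,y)$ is also $e$-safe for $G'_d$, then $x_1(1-y_1)\le2e+\rho$ and $x_F\le2e$.*

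*(c) If $e\le fg/100$, $d\ge10e$, and $(x,y)$ is also $e$-safe for $G''_d$, then $x_F\le1/2$ and $y_F\le3e$.*

*(d) If $e\le\rho g/100$, then $x_F>1/2$.*

**Proof**: Let $\alpha=x_3-x_4$ and $\zeta=y_3-y_4$. In $G$, the four rows earn $U_1,\ U_2,\ U_F+\zeta,\ U_F-\zeta$, and the four columns earn $W_1,\ W_2,\ W_F-\alpha,\ W_F+\alpha$, where

$$U_1=0,\qquad U_2=g,\qquad U_F=2g-y_1,$$
$$W_1=0,\qquad W_2=-x_1+\rho x_2+fx_F,\qquad W_F=-x_1-x_2+2fx_F.$$

Put $\bar U=x_1U_1+x_2U_2+x_FU_F$ and $\bar W=y_1W_1+y_2W_2+y_FW_F$. The players earn $\bar U+\alpha\zeta$ and $\bar W-\alpha\zeta$. Adding their possible gains from deviating gives

$$\big[\max(U_1,U_2,U_F+|\zeta|)-\bar U\big]+\big[\max(W_1,W_2,W_F+|\alpha|)-\bar W\big]\le e.\tag{3}$$

Both brackets are nonnegative, so each is at most $e$. Regard $1$, $2$ and $F$ as a player's three options. By (3), the options that trail the best one by at least $h$ have total probability at most $e/h$. We use this repeatedly. The same derivation gives (3) for a profile that is $e$-safe for $G'_d$, with $U_1=d(1-y_1)$.

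(a) Both $W_2$ and $W_F$ are at most $-x_1+2f$, and $\bar W\ge W_1-e=-e$. Hence $(1-y_1)(x_1-2f)\le e$.

(b) In $G'_d$ we have $\bar U\le x_1U_1+2g$, so (3) gives $(1-x_1)(1-y_1)\le(e+2g)/d\le1/10$. Adding (a) gives $1-y_1\le0.13$. Then $U_2-U_F=y_1-g\ge1/2$, so $x_F\le2e$. Now $W_2$ and $W_F$ are both at most $-x_1+\rho+e$. The argument for (a) gives $x_1(1-y_1)\le2e+\rho$.

For (c) and (d), we first prove a common claim. Suppose that $e\le\varphi g/100$, where either $\varphi=\rho$, or $\varphi=f$ and $x_F>1/2$. Row 1 trails row 2 by $g$, so $x_1\le\varphi/100$. In both cases $\rho x_2+fx_F\ge\varphi/2$, so $W_2\ge\varphi/3$. Therefore $y_1\le3e/\varphi\le3g/100$, and $U_F-U_2=g-y_1\ge g/2$. So $F$ is the row player's best option, and

$$1-x_F\le2e/g\le\varphi/50.$$

Taking $\varphi=\rho$ proves (d).

For (c), suppose that $x_F>1/2$, and take $\varphi=f$. Then

$$W_F-W_2=fx_F-(1+\rho)x_2\ge f/2-f/25\ge f/3.$$

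So $F$ is also the column player's best option, and $1-y_F\le3e/f\le1/4$. Since $F$ is best for both players, (3) gives $|\alpha|\le e$ and $|\zeta|\le e$. In $G''_d$, row 3 therefore beats row 4 by $2\zeta+dy_F\ge5.5e$, while $x_4=(x_F-\alpha)/2\ge1/5$. The row player can gain more than $e$ there, which is a contradiction. Thus $x_F\le1/2$. It follows that $W_F\le-1/3$, so $y_F\le3e$. ∎

### 6.2. The proof of the lower bound

**Proof** (of Theorem 3): Lowering $\beta$ only weakens the guarantee to be refuted, so assume $\beta\le1/2$. Let $r=(1+\beta)/(2-2\beta)$. Because $\beta>1/3$,

$$r>1\qquad\text{and}\qquad r(1-\beta)<2\beta.\tag{4}$$

Let $N$ be the least integer with

$$r^N>\frac{2\beta}{3\beta-1},\tag{5}$$

and note that $r^N>2$. We show that any $\delta_0<1/(2N+2)$ works. For $\beta=1/2$, we have $r=3/2$ and $N=2$.

*Choosing the games.* Put $e(t)=16Ct^{-\beta}$. A profile has gap at most $Ct^{-\beta}$ exactly when it is $e(t)$-safe. For a large number $\tau$, let $\tau_j=\tau^{r^j}$ and $e_j=e(\tau_j)$. All limits below are taken as $\tau\to\infty$, with $C$ and $\beta$ fixed. Define $G$ by

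$$f=e_0,\qquad\rho=e_N,\qquad g=100\,e_N/e_0.$$

These numbers tend to $0$, and $\rho\le f$. Moreover,

$$e_N=\frac{fg}{100},\qquad e_{2N}\le16C\tau_N^{-2\beta}=\frac{e_N^2}{16C}\le\frac{\rho g}{100}.$$

For $0\le j\le2N$, *window $j$* consists of the rounds with $\tau_j\le t<\tau_{j+1}$. Each window has a rival game $G_j$.

• For $j<N$, let $G_j=G'_{d_j}$ with $d_j=20(e_j+g)$.

• For $j\ge N$, let $G_j=G''_{d_j}$ with $d_j=10e_j$.

Call round $t$ *cautious* if its profile is $e(t)$-safe for $G$ and, when $t$ lies in window $j$, also for $G_j$. Let $\sigma$ be the first round that is not cautious. By Lemma 4(c) and (d), no round of window $2N$ is cautious. So $\sigma<\tau_{2N+1}$ on every history.

*Cautious play reveals almost nothing.* Let $K_j$ be the Kullback–Leibler divergence from the law under $G$ to the law under $G_j$ of the following data: the controller's random seed, and the outcomes of all rounds before $\min(\sigma,\tau_{j+1})$. One observation of an altered cell contributes at most $d_j^2$, and other cells contribute nothing. By the chain rule, $K_j$ is at most $d_j^2$ times the expected number of visits to altered cells in those rounds.

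First let $j<N$. The altered cells have probability $x_1(1-y_1)$. For $t<\tau_0$, Lemma 4(a) bounds this by $e(t)+2f\le3e(t)$. In a cautious round with $\tau_0\le t<\tau_N$, Lemma 4(b) bounds it by $2e(t)+\rho\le3e(t)$. Since $\sum_{t<T}e(t)=O(T^{1-\beta})$,

$$K_j=O\big((e_j^2+g^2)\,\tau_{j+1}^{1-\beta}\big)=O\big(\tau_j^{\,r(1-\beta)-2\beta}+\tau^{\,2\beta-r^N(3\beta-1)}\big).$$

This tends to $0$ by (4) and (5).

Now let $j\ge N$. The altered cells have probability at most $x_Fy_F$. This is at most $1$ for $t<\tau_0$. In every later cautious round, it is at most $3e(t)$ by Lemma 4(b) and (c). So

$$K_j=O\big(e_j^2\,(\tau+\tau_{j+1}^{1-\beta})\big)=O\big(\tau^{\,1-2\beta r^N}+\tau_j^{\,r(1-\beta)-2\beta}\big).$$

This also tends to $0$, because $2\beta r^N>4/3$.

*Some game makes the algorithm fail.* Let $F$ be the event that the profile of round $\sigma$ is not $e(\sigma)$-safe for $G$. Let $F_j$ be the event that $\sigma$ lies in window $j$ and that this profile is not $e(\sigma)$-safe for $G_j$. These $2N+2$ events cover all histories.

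The profile of round $\sigma$ is chosen before that round's outcome is seen. So $F_j$ is determined by the data that define $K_j$. Pinsker's inequality gives

$$1\le\Pr\nolimits_G(F)+\sum_{j=0}^{2N}\Pr\nolimits_G(F_j)\le\Pr\nolimits_G(F)+\sum_{j=0}^{2N}\Pr\nolimits_{G_j}(F_j)+o(1).$$

Each probability on the right is at most the probability that the algorithm violates the bound in the corresponding game. For large $\tau$, one of them is at least $\delta_0$. ∎

The theorem extends to more actions by duplicating actions, and to more players by adding players who affect nobody. It is consistent with Theorem 1, because FASTER does attain $\tilde O(t^{-1/2})$ eventually in each of these games. Together, the two theorems show that the waiting time for this rate cannot be bounded, at high confidence, in terms of the size of the game. This holds for every algorithm.

## 7. Conclusions

We have determined the optimal exponents for learning to play a Nash equilibrium of an unknown general-sum game when actions are observed. Asymptotically, general-sum structure costs nothing in the exponent. FASTER has both of the properties that AWESOME was designed for, does not need to be given the game, extends to irreducible stochastic games, and converges at rate $\tilde O(t^{-1/2})$.

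For guarantees that hold in every round, general-sum structure does have a cost. The best exponent falls from $1/2$ in zero-sum games to $1/3$. This happens already with two players and four actions each, and PATROL shows that adding players lowers it no further.

## 8. Future research

Several questions remain. First, PATROL approaches the set of equilibria, but it may keep moving within that set. We do not know the best uniform rate among algorithms that also converge to a single equilibrium in every game.

Second, the failure probability $\delta_0$ in Theorem 3 tends to $0$ as $\beta$ approaches $1/3$. The theorem fixes the exponent for algorithms that can be run at any confidence level. It leaves open whether a slightly larger exponent is possible at one fixed level.

Third, we have not optimized the logarithmic factors or the dependence on the size of the game, and we give no guarantee against opponents that keep adapting in some other way. It would also be interesting to remove irreducibility, since reaching a state may then itself require play that is far from equilibrium.
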